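\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathbb I}
\newcommand{\mL}{\mathbb L}
\newcommand{\mV}{\mathbb V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\z}{\mathbf z}
\newcommand{\Xl}{\boldsymbol X_{\!\ell}}
\newcommand{\la}{\lambda}
\newcommand{\rla}{\mathring\lambda}
\newcommand{\ula}{\underline\lambda}
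\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\cdet}{\operatorname{cdet}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[The Gaudin model for unitarizable modules via Howe duality]
{The Gaudin model for unitarizable modules over the general linear Lie (super)algebra: a short proof via Howe duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Cheong and Lam proved that the Gaudin algebra for $\gl_{p+m|q+n}$ acts cyclically on each singular weight space of a tensor product of unitarizable highest weight modules, that its image is a Frobenius algebra, and that its spectrum is generically simple. We give a short proof. Howe duality moves the action to a finite-dimensional $\gl_d$-module, where it no longer depends on $p,q,m,n$. There, tensoring with a power of the determinant only conjugates the generating series by a power of $\pa_z$. This reduces the theorem in one step to the finite-dimensional theorem of Mukhin, Tarasov and Varchenko for $\gl_N$.
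\end{abstract}

\maketitle

\section{Introduction}

The Gaudin model \cite{G76} attaches to $\ell$ distinct complex numbers a commuting family of operators on an $\ell$-fold tensor product of modules. Its higher Hamiltonians come from the center of an affine vertex algebra at the critical level \cite{FFR}. For the general linear Lie superalgebra they are the coefficients of a Berezinian \cite{HM, MR}.

For finite-dimensional $\gl_N$-modules, the action of these operators was determined by Mukhin, Tarasov and Varchenko \cite{MTV09-2} (see also \cite{Ry20}). Cheong and Lam \cite{ChL1} carried that result over to polynomial $\gl_{m|n}$-modules. Building on this, Cao, Cheong and Lam \cite{CCL} treated infinite-dimensional unitarizable modules. This paper gives a short proof of their theorem.

Let $\fg=\gl_{p+m|q+n}$, and let $\cA^\z_\fg$ be its Gaudin algebra at a sequence $\z\in\C^\ell$ of distinct points. Let $\mL=L_1\otimes\cdots\otimes L_\ell$, where the $L_k$ are unitarizable highest weight $\fg$-modules. Exactly as in \cite[Theorem 4.8]{CCL}, this means the modules labeled by generalized partitions of arbitrary depth (Section~\ref{uni}). Unitary modules with non-integral highest weights are not considered there or here.

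\begin{thm}[Theorem~\ref{Main}; {\cite[Theorems 1.1 and 4.8]{CCL}}]\label{main1}
For every singular weight $\xi$ of $\mL$, the following hold.
\begin{enumerate}[\normalfont(i)]
\item The $\cA^\z_\fg$-module $\mL^\sing_\xi$ is cyclic.
\item The image of $\cA^\z_\fg$ in $\End(\mL^\sing_\xi)$ is a Frobenius algebra.
\item For generic $\z$, and for every real $\z$, this image is diagonalizable with a simple spectrum.
\end{enumerate}
\end{thm}

We deduce it from the following comparison, which also contains \cite[Theorem 1.2]{CCL}.

\begin{thm}[Theorem~\ref{reduction}]\label{main2}
There are a tensor product $\mV$ of $\ell$ irreducible polynomial $\gl_N$-modules, a weight $\mu$, and a linear isomorphism $\mL^\sing_\xi\cong\mV^\sing_\mu$ that identifies the images of $\cA^\z_\fg$ and $\cA^\z_{\gl_N}$ for all $\z$.
\end{thm}

The proof in \cite{CCL} embeds $\fg$ in a larger superalgebra. It uses a central extension, truncation functors on parabolic categories, odd reflections and four truncation formulas for Berezinians to reach the theorem of \cite{ChL1}. That theorem rests on a second reduction of the same kind.

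Our argument needs none of these steps. Howe duality identifies $\mL^\sing_\xi$ with a space of vectors in a finite-dimensional $\gl_d$-module. Computing one Berezinian in two ways shows that $\cA^\z_\fg$ acts there through a series $\cC$ that does not involve $p,q,m,n$. Twisting the $\gl_d$-module by $\det^r$ makes it polynomial and replaces $\cC$ by $\pa_z^{-r}\cC\pa_z^{r}$. Reading the first two steps backwards, with $\gl_N$ in place of $\fg$, gives Theorem~\ref{main2}.

Besides standard facts about the definition of the Gaudin algebra, we quote three results: Howe duality \cite{CLZ}, the invariance of a Berezinian under reordering \cite{HM}, and the finite-dimensional theorem for $\gl_N$ \cite{MTV09-2}. The earlier proof also depends on all three. We use no result of \cite{CCL} or \cite{ChL1}.

Several ideas below come from earlier work. Lemma~\ref{dual} is a case of the duality of Gaudin models, found in \cite{MTV09-1}, extended to $\gl_{m|n}$ by Huang and Mukhin \cite{HM}, and extended to $\fg$ by Cheong and Lam \cite{ChL2, ChL3}. We include its proof, which uses the bordered matrix of \cite{HM}. The duality was used to transfer spectral properties in \cite{CFRy} for $\gl_N$, and in \cite{ChL2} for Bethe algebras with a regular twist on modules of depth one. The identification of multiplicity spaces in Lemma~\ref{seesaw} is the usual reciprocity for dual pairs (cf.\ \cite{CLZ, HTW}). The shifted partitions and the final formula \eqref{formula} appear in \cite{CCL}. What we add is to apply the duality twice, with the determinant twist in between. This has a classical analog in the description of middle convolution by Harnad duality \cite{Y}.

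Sections~\ref{Pre} and \ref{Gaudin} contain the definitions. The results are stated in Section~\ref{results} and proved in Section~\ref{pf}. Section~\ref{Bethe} records the consequence for eigenvectors and eigenvalues.

\medskip
\noindent{\bf Notations.}
We write $\Z_+$ and $\N$ for the non-negative and the positive integers. The ground field is $\C$, and $[\,\cdot\,,\cdot\,]$ is the supercommutator. We fix $\ell\in\N$ and $p,q,m,n\in\Z_+$, not all zero.

\section{Preliminaries}\label{Pre}

This section describes the modules under study and the Fock space that contains them.

\subsection{The general linear Lie (super)algebra}

Let $\I=\I^-\sqcup\I^+$ be the totally ordered set in which $\I^-$ precedes $\I^+$ and
\[
\I^-=\{-p<\dots<-1<-q+\tfrac12<\dots<-\tfrac12\},\qquad
\I^+=\{1<\dots<m<\tfrac12<\dots<n-\tfrac12\}.
\]
Integer indices are even and the others are odd. We write $|i|$ for the parity of $i$ and put $s_i=(-1)^{|i|}$. Let $\fg\cong\gl_{p+m|q+n}$ be the Lie superalgebra spanned by the matrix units $E_{ij}$, $i,j\in\I$, and let $\{\ep_i\}$ be the basis dual to $\{E_{ii}\}$.

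A vector is \emph{singular} if it is killed by all $E_{ij}$ with $i<j$. For a module $W$, we denote by $W^\sing_\xi$ the space of singular vectors of weight $\xi$, and we call $\xi$ a \emph{singular weight} if this space is nonzero. The irreducible module with highest weight $\xi$ is $L(\fg,\xi)$. The case $(p,q,m,n)=(0,0,N,0)$ is $\gl_N$.

\subsection{Unitarizable modules}\label{uni}

For $d\in\N$, let $\cP^d_\fg$ be the set of $\la=(\la_1\ge\dots\ge\la_d)\in\Z^d$ such that $\la_{m+1}\le n$ and $\la_{d-p}\ge-q$. A condition is void if its subscript is not in $\{1,\dots,d\}$. We call $d$ the \emph{depth} of $\la$. Put $\langle k\rangle=\max\{k,0\}$, and form the partitions
\[
\la^+=(\langle\la_1\rangle,\dots,\langle\la_d\rangle),\qquad
\la^-=(\langle-\la_d\rangle,\dots,\langle-\la_1\rangle).
\]
With a prime denoting the conjugate partition, define
\[
\rla=-\sum_{i=1}^p\big(d+\langle\la^-_i-q\rangle\big)\ep_{-i}
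+\sum_{i=1}^q\big(d-(\la^-)'_i\big)\ep_{-i+\frac12}
+\sum_{i=1}^m\la^+_i\ep_i+\sum_{i=1}^n\langle(\la^+)'_i-m\rangle\ep_{i-\frac12}.
\]
The $L(\fg,\rla)$ are the unitarizable modules of \cite{CLZ, CCL}. Since $\la^+_{m+1}\le n$ and $\la^-_{p+1}\le q$, the weight $\rla$ determines $\la^\pm$. Thus $\la\mapsto\rla$ is injective on $\cP^d_\fg$.

For $\gl_N$, the set $\cP^d_{\gl_N}$ consists of the partitions $(\mu_1,\dots,\mu_d)$ with at most $N$ nonzero parts, and $\mathring\mu$ is the usual highest weight, which we again denote by $\mu$.

\subsection{Howe duality}

Let $J=\{1,\dots,d\}$, regarded as a set of even indices disjoint from $\I$. The letters $a,b$ will denote elements of $J$. Let $\cF$ be the polynomial superalgebra in variables $t_{ia}$ of parity $|i|$, for $i\in\I$ and $a\in J$. Define operators on $\cF$ by
\[
(x_{ia},y_{ia})=\Big(t_{ia},\frac{\pa}{\pa t_{ia}}\Big)\quad(i\in\I^+),\qquad
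(x_{ia},y_{ia})=\Big(\frac{\pa}{\pa t_{ia}},-s_it_{ia}\Big)\quad(i\in\I^-).
\]
For all indices, they satisfy
\begin{equation}\label{weyl}
[y_{ia},x_{jb}]=\de_{ij}\de_{ab},\qquad [x_{ia},x_{jb}]=[y_{ia},y_{jb}]=0.
\end{equation}
The algebra $\fg$ and the algebra $\gl_d$, with matrix units $e_{ab}$, act on $\cF$ by the commuting actions
\begin{equation}\label{action}
E_{ij}=\sum_{a\in J}x_{ia}y_{ja},\qquad e_{ab}=\sum_{i\in\I}x_{ia}y_{ib}+(p-q)\de_{ab}.
\end{equation}
Let $V(\la)$ be the finite-dimensional irreducible $\gl_d$-module with highest weight $\la$.

\begin{prop}[{\cite[Theorem 3.3]{CLZ}}]\label{Howe}
As a module over $\gl_d\oplus\fg$,
\[
\cF\cong\bigoplus_{\la\in\cP^d_\fg}V(\la)\otimes L(\fg,\rla).
\]
\end{prop}

\section{Gaudin algebras}\label{Gaudin}

We now recall the Berezinian and use it to define the Gaudin algebra.

\subsection{Pseudo-differential operators}

Write $\pa=\pa_z$. For a superalgebra $R$, let $\cR=R(\!(z^{-1},\pa^{-1})\!)$ be the superalgebra of series $\sum c_{ij}z^i\pa^j$ with $c_{ij}\in R$ and with both $i$ and $j$ bounded above. The symbols $z,\pa$ are even and commute with $R$, and
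\[
\pa^iz^j=\sum_{k\ge0}\binom ik\binom jk k!\,z^{j-k}\pa^{i-k}.
\]
Rational functions of $z$ are expanded at $\infty$. In particular,
\begin{equation}\label{conj}
\pa^{-k}z\,\pa^{k}=z-k\pa^{-1}\qquad(k\in\Z).
\end{equation}
We call the $c_{ij}$ the \emph{coefficients} of the series. Each coefficient of a product is a finite sum, so:
\begin{equation}\label{span}
\parbox{0.82\textwidth}{multiplying a series on either side by an invertible element of $\C(\!(z^{-1},\pa^{-1})\!)$ does not change the linear span of its coefficients.}
\end{equation}

\subsection{Berezinians}

Let $A=[A_{\alpha\beta}]$ be a square matrix over $\cR$, indexed by a finite totally ordered set with parities, such that $A_{\alpha\beta}$ has parity $|\alpha|+|\beta|$. Call $A$ \emph{admissible} if $A=\Delta+B$, where $\Delta$ is diagonal with each diagonal entry equal to $z$ or $\pa$, and $B$ involves no positive power of $z$ or $\pa$. Then $A^{-1}=\sum_{k\ge0}(-\Delta^{-1}B)^k\Delta^{-1}$ exists and has invertible diagonal entries. The same holds for every principal submatrix.

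Let $A_{\le\alpha}$ be the principal submatrix on the indices $\le\alpha$, and let $d_\alpha(A)$ be the inverse of the last diagonal entry of $(A_{\le\alpha})^{-1}$. The \emph{Berezinian} \cite{HM} is the product, in increasing order of $\alpha$,
\[
\Ber A=\prod_\alpha d_\alpha(A)^{(-1)^{|\alpha|}}.
\]
It is clearly compatible with homomorphisms of $R$ and with conjugation by $\pa$. For an admissible block matrix,
\begin{equation}\label{Schur}
\Ber\begin{pmatrix}A_1&A_2\\A_3&A_4\end{pmatrix}=\Ber A_1\cdot\Ber\big(A_4-A_3A_1^{-1}A_2\big).
\end{equation}
Indeed, the lower right block of the inverse matrix is $(A_4-A_3A_1^{-1}A_2)^{-1}$, and the same is true for each leading submatrix containing $A_1$.

The matrix $A$ is a \emph{Manin matrix} if, for all indices,
\begin{equation}\label{Manin}
[A_{\alpha\beta},A_{\gamma\de}]=(-1)^{|\alpha||\beta|+|\alpha||\gamma|+|\beta||\gamma|}[A_{\gamma\beta},A_{\alpha\de}].
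\end{equation}

\begin{prop}[{\cite[Propositions 3.6 and 3.8]{HM}}]\label{reorder}
If $A=\Delta+B$ is an admissible Manin matrix and $B$ has entries in $R$, then $\Ber A$ does not depend on the order of the index set.
\end{prop}

The statement in \cite{HM} is for Manin matrices that are \emph{affine-like}. This means that the invertibility properties above hold, and that some injective homomorphism $\cR\to\cR(\!(u)\!)$ sends $A_{\alpha\beta}$ to $A_{\alpha\beta}+\de_{\alpha\beta}u^{-1}$. Here one takes the substitution $z\mapsto z+u^{-1}$, $\pa\mapsto\pa+u^{-1}$, that is,
\[
cz^i\pa^j\longmapsto c\,u^{-i-j}(1+uz)^i(1+u\pa)^j.
\]
It is a homomorphism because it preserves $[\pa,z]=1$. It is injective because a nonzero homogeneous part of degree $i+j=k$, which is a finite sum, goes to a nonzero series in the monomials $u^{i'+j'-k}z^{i'}\pa^{j'}$, and these monomials differ for different $k$.

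\subsection{The Gaudin algebra for $\fg$}

Let $\Xl$ be the set of $\z=(z_1,\dots,z_\ell)\in\C^\ell$ with distinct entries. Write $E^{(k)}_{ij}\in U(\fg)^{\otimes\ell}$ for $E_{ij}$ placed in the $k$th factor. For $\z\in\Xl$, consider the admissible Manin matrix
\[
\cL^\z_\fg=\Big[\de_{ij}\pa-s_i\sum_{k=1}^\ell\frac{E^{(k)}_{ij}}{z-z_k}\Big]_{i,j\in\I}.
\]
The \emph{Gaudin algebra} $\cA^\z_\fg\subseteq U(\fg)^{\otimes\ell}$ is generated by the coefficients of $\Ber\cL^\z_\fg$. It is commutative and commutes with the diagonal action of $\fg$ \cite{MR}. Its image in $\End(S)$, for an $\cA^\z_\fg$-module $S$, is denoted by $(\cA^\z_\fg)_S$.

For $\gl_N$, the Berezinian equals the column determinant $\cdet\cL^\z_{\gl_N}$ \cite[Lemma 8]{CFR}. Hence $\cA^\z_{\gl_N}$ acts as the Bethe algebra of \cite{MTV09-2}.

\section{Gaudin algebras for unitarizable modules}\label{results}

We first quote the finite-dimensional theorem and then state the results to be proved. Recall that a finite-dimensional commutative algebra is \emph{Frobenius} if it has a nondegenerate symmetric bilinear form with $(fg,h)=(f,gh)$.

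\subsection{Tensor products of polynomial $\gl_N$-modules}

\begin{thm}[{\cite[Theorem 5.13 and Section 6]{MTV09-2}}]\label{MTV}
Let $\mV$ be a tensor product of $\ell$ irreducible polynomial $\gl_N$-modules, let $\mu$ be a singular weight of $\mV$, and let $\z\in\Xl$. Then $(\cA^\z_{\gl_N})_{\mV^\sing_\mu}$ is a Frobenius algebra, and $\mV^\sing_\mu$ is isomorphic to its regular representation. If $\z$ is real, this algebra is diagonalizable with a simple spectrum.
\end{thm}

\subsection{Tensor products of unitarizable modules}

Fix $d_k\in\N$ and $\la^{(k)}\in\cP^{d_k}_\fg$ for $k=1,\dots,\ell$. Put
\[
\mL=L(\fg,\rla^{(1)})\otimes\cdots\otimes L(\fg,\rla^{(\ell)}),\qquad
d=\sum_{k=1}^\ell d_k,\qquad P=\prod_{k=1}^\ell(z-z_k)^{d_k}.
\]

\begin{thm}\label{Main}
Let $\xi$ be a singular weight of $\mL$.
\begin{enumerate}[\normalfont(i)]
\item For every $\z\in\Xl$, the $\cA^\z_\fg$-module $\mL^\sing_\xi$ is cyclic.
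\item For every $\z\in\Xl$, the algebra $(\cA^\z_\fg)_{\mL^\sing_\xi}$ is Frobenius.
\item This algebra is diagonalizable with a simple spectrum for all $\z$ in a Zariski open subset of $\Xl$ that contains every real point.
\end{enumerate}
\end{thm}

Lemma~\ref{seesaw} will show that $\xi=\rla$ for some $\la\in\cP^d_\fg$. Choose $r\in\Z_+$ so large that
\[
\mu^{(k)}=\la^{(k)}+(r,\dots,r)\quad(1\le k\le\ell),\qquad \mu=\la+(r,\dots,r)
\]
have non-negative entries. Choose $N\in\N$ such that each of these partitions has at most $N$ nonzero parts; $N=d$ always works. Set
\[
\mV=L(\gl_N,\mu^{(1)})\otimes\cdots\otimes L(\gl_N,\mu^{(\ell)}).
\]

\begin{thm}\label{reduction}
There is a linear isomorphism $\mL^\sing_\xi\cong\mV^\sing_\mu$, independent of $\z$, under which
\begin{equation}\label{formula}
\Ber\cL^\z_\fg=P^{-1}\pa^{\,p-q+r}P\cdot\cdet\cL^\z_{\gl_N}\cdot\pa^{\,m-n-r-N}
\end{equation}
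as series with operator coefficients. Consequently, $(\cA^\z_\fg)_{\mL^\sing_\xi}=(\cA^\z_{\gl_N})_{\mV^\sing_\mu}$ for all $\z\in\Xl$.
\end{thm}

\section{Proof of the main result}\label{pf}

Divide $J=\{1,\dots,d\}$ into consecutive blocks $J_1,\dots,J_\ell$ of sizes $d_1,\dots,d_\ell$, and put $w_a=z_k$ for $a\in J_k$. Then $\cF=\cF_1\otimes\cdots\otimes\cF_\ell$, where $\cF_k$ is the Fock space in the variables $t_{ia}$ with $a\in J_k$. The algebra $U(\fg)^{\otimes\ell}$ acts on $\cF$ by $E^{(k)}_{ij}=\sum_{a\in J_k}x_{ia}y_{ja}$. Define a matrix and a series with coefficients in $U(\gl_d)$ by
\[
M=\big[\de_{ab}(z-w_a)-e_{ba}\pa^{-1}\big]_{a,b\in J},\qquad \cC=\Ber M.
\]
Neither involves $p,q,m,n$. By \eqref{conj},
\begin{equation}\label{shift}
\big[\de_{ab}(z-w_a)-(e_{ba}+k\de_{ab})\pa^{-1}\big]_{a,b\in J}=\pa^{-k}M\pa^{k}\qquad(k\in\Z).
\end{equation}

\begin{lem}\label{dual}
On $\cF$ we have $P\cdot\Ber\cL^\z_\fg=\pa^{\,p-q}\,\cC\,\pa^{\,m-n}$.
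\end{lem}

\begin{proof}
Consider the admissible matrix indexed by $J\sqcup\I$,
\[
G=\begin{pmatrix}T&Y\\X&\pa\end{pmatrix},\qquad
T_{ab}=\de_{ab}(z-w_a),\quad Y_{ai}=y_{ia},\quad X_{ia}=s_ix_{ia},
\]
whose lower right block is $\pa$ times the identity. By \eqref{weyl}, the only nonzero supercommutators of its entries are
\[
[G_{ii},G_{aa}]=1,\qquad[G_{ai},G_{ia}]=s_i,\qquad[G_{aa},G_{ii}]=-1,\qquad[G_{ia},G_{ai}]=-1.
\]
The relation \eqref{Manin} pairs the first two with the sign $s_i$ and the last two with the sign $+1$. Hence $G$ is a Manin matrix, and by Proposition~\ref{reorder} we may compute $\Ber G$ in any order.

Put $J$ first. Since $\Ber T=P$ and $\pa-XT^{-1}Y=\cL^\z_\fg$, formula \eqref{Schur} gives
\[
\Ber G=P\cdot\Ber\cL^\z_\fg.
\]
Now put $\I$ first. By \eqref{weyl} and \eqref{action},
\[
(YX)_{ab}=\sum_{i\in\I}s_iy_{ia}x_{ib}=\sum_{i\in\I}\big(x_{ib}y_{ia}+s_i\de_{ab}\big)=e_{ba}+(m-n)\de_{ab}.
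\]
So $T-Y\pa^{-1}X=\pa^{\,n-m}M\pa^{\,m-n}$ by \eqref{shift}, and \eqref{Schur} gives
\[
\Ber G=\pa^{\,p+m-q-n}\cdot\pa^{\,n-m}\,\cC\,\pa^{\,m-n}=\pa^{\,p-q}\,\cC\,\pa^{\,m-n}.\qedhere
\]
\end{proof}

For a $\gl_d$-module $W$, let $W[\ula]$ be the space of vectors of weight $\ula=(\la^{(1)},\dots,\la^{(\ell)})\in\Z^d$ that are killed by every $e_{ab}$ with $a<b$ in the same block.

\begin{lem}\label{seesaw}
Every singular weight of $\mL$ is of the form $\rla$ with $\la\in\cP^d_\fg$. For each $\la\in\cP^d_\fg$, there is a linear isomorphism
\[
\mL^\sing_{\rla}\cong V(\la)[\ula],
\]
independent of $\z$, under which $P\cdot\Ber\cL^\z_\fg=\pa^{\,p-q}\,\cC\,\pa^{\,m-n}$.
\end{lem}

\begin{proof}
The $e_{ab}$ with $a,b\in J_k$ act on the factor $\cF_k$ alone, by the formula \eqref{action} for $\gl_{d_k}$. Applying Proposition~\ref{Howe} to each $\cF_k$, we obtain
\[
\cF[\ula]\cong\mL\qquad\text{as $U(\fg)^{\otimes\ell}$-modules}.
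\]
(The parities of the highest weight vectors do not matter: changing one is undone by applying the parity operator to the later factors.) Applying Proposition~\ref{Howe} to $\cF$ itself, we see that its singular weights are the $\rla$ with $\la\in\cP^d_\fg$, which proves the first claim. As these weights are distinct, we also obtain
\[
\cF^\sing_{\rla}\cong V(\la)\qquad\text{as $\gl_d$-modules}.
\]
The two displays identify $S=\cF[\ula]\cap\cF^\sing_{\rla}$ with $\mL^\sing_{\rla}$ and with $V(\la)[\ula]$, respectively. The coefficients of $\Ber\cL^\z_\fg$ preserve $S$. Hence so do those of $\cC$, by Lemma~\ref{dual} and \eqref{span}, and the identity of Lemma~\ref{dual} restricts to $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduction}]
The module $V(\mu)=V(\la)\otimes\det^r$ is the space $V(\la)$ with $e_{ab}$ acting as $e_{ab}+r\de_{ab}$. Therefore $V(\mu)[\underline\mu]=V(\la)[\ula]$, where $\underline\mu=(\mu^{(1)},\dots,\mu^{(\ell)})$. Let $\cC_\la$ and $\cC_\mu$ be the two actions of $\cC$ on this space. By \eqref{shift},
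\[
\cC_\mu=\pa^{-r}\,\cC_\la\,\pa^{r}.
\]
We have $\mu^{(k)}\in\cP^{d_k}_{\gl_N}$ and $\mu\in\cP^d_{\gl_N}$. So Lemma~\ref{seesaw} applies both to $\fg$ and to $\gl_N$, with the same blocks and the same $P$. It gives
\[
\mL^\sing_\xi\cong V(\la)[\ula]=V(\mu)[\underline\mu]\cong\mV^\sing_\mu,
\]
and on this space
\[
P\cdot\Ber\cL^\z_\fg=\pa^{\,p-q}\,\cC_\la\,\pa^{\,m-n},\qquad
P\cdot\cdet\cL^\z_{\gl_N}=\cC_\mu\,\pa^{N}=\pa^{-r}\,\cC_\la\,\pa^{\,r+N}.
\]
Eliminating $\cC_\la$ yields \eqref{formula}. By \eqref{span}, the coefficients of $\Ber\cL^\z_\fg$ and of $\cdet\cL^\z_{\gl_N}$ span the same space of operators, so they generate the same algebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Theorems~\ref{reduction} and \ref{MTV} give (i) and (ii), and they give (iii) at every real point $\z_0\in\Xl$. At such a point, some polynomial in the coefficients of $\cdet\cL^\z_{\gl_N}$ has distinct eigenvalues on $\mV^\sing_\mu$. These coefficients depend polynomially on $\z$, so the eigenvalues remain distinct on a Zariski open neighborhood of $\z_0$. On this neighborhood the commutative algebra $(\cA^\z_\fg)_{\mL^\sing_\xi}$ contains an operator with distinct eigenvalues, so it is diagonalizable with a simple spectrum.
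\end{proof}

\section{Super Bethe ansatz}\label{Bethe}

Formula \eqref{formula} also transfers eigenvectors and eigenvalues. Let $\phi:\mV^\sing_\mu\to\mL^\sing_\xi$ be the isomorphism of Theorem~\ref{reduction}, and let $c(z)=\sum_kd_k(z-z_k)^{-1}$. Since $P^{-1}\pa P=\pa+c(z)$, we obtain the following.

\begin{cor}\label{eigen}
The map $\phi$ induces a bijection between the eigenbases for $\cA^\z_{\gl_N}$ in $\mV^\sing_\mu$ and the eigenbases for $\cA^\z_\fg$ in $\mL^\sing_\xi$. If $\cdet\cL^\z_{\gl_N}\,v=D\,v$ for a scalar differential operator $D$, then
\[
\Ber\cL^\z_\fg\;\phi(v)=\big(\pa+c(z)\big)^{p-q+r}\,D\,\pa^{\,m-n-r-N}\;\phi(v).
\]
\end{cor}

When $v$ is a Bethe vector, this is the eigenvalue formula of \cite[Theorem 6.4]{CCL}. That paper also writes the eigenvector explicitly by means of odd reflections, which we do not do here.

\begin{ex}
The last example of \cite{CCL} has $(p,q,m,n)=(4,0,1,0)$ and, in our notation,
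\[
\la^{(1)}=(1,0,-1,-1,-2),\qquad\la^{(2)}=(-1,-2),\qquad\la=(1,0,0,-1,-2,-2,-2).
\]
Adding $r=2$ gives the partitions $\mu^{(1)}=(3,2,1,1)$, $\mu^{(2)}=(1)$ and $\mu=(3,2,2,1)$, so we may take $N=4$. Corollary~\ref{eigen} gives the eigenvalue $(\pa+c(z))^6D\,\pa^{-5}$ with $c(z)=5(z-z_1)^{-1}+2(z-z_2)^{-1}$, in agreement with the computation there.
\end{ex}

\end{document}
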